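# The free product structure of all Drinfeld modular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the ring of elements of a global function field that are integral outside one place. We determine $GL_2(A)$ as an abstract group, for every constant field, genus and place. Modulo its centre, it is a free product of a free group and of copies of three explicit groups, with multiplicities given by closed formulas. This solves the isomorphism problem for these groups. When the place has odd degree, we show that the number of finite cyclic factors grows exponentially with the genus for every $q$, and we find the optimal rate when $q$ is a square. The proof uses a new bound for torsion in class groups.

## 1. Introduction

Let $K$ be a function field of genus $g$ with constant field $k=\mathbb F_q$, $L$-polynomial $L(u)$ and Jacobian $J$. Fix a place $\infty$ of degree $\delta$, and let $A$ be the ring of elements of $K$ integral outside $\infty$. Put
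$$G=GL_2(A),\qquad Z=k^\times\cdot 1,\qquad \Gamma=PGL_2(A):=G/Z .$$
Write $k_2=\mathbb F_{q^2}$, and let $C=k_2^\times/k^\times$, a cyclic group of order $q+1$. We write $P^{*n}$ for the free product of $n$ copies of $P$, and $F_s$ for the free group of rank $s$.

### Previous results

Mason and Schweizer [MS1, Theorem D] proved that, **if $\delta=1$**, then
$$\Gamma\cong C^{*r}*P$$
for an unspecified group $P$. **If also $q\ge8$**, they proved $r\ge\frac14(\sqrt q-1)^{2g}$ for $g>0$, with two exceptions. For $q\le7$ they left open whether $r=0$ holds for only finitely many $K$ [MS1, Remark 2.10]. They later identified $r$ as $\frac12(L(-1)-|\mathrm{Cl}(A)[2]|)$ and used the splitting to construct automorphisms [MS3, MS4].

For general $A$, Serre [Se, II.2] describes $G$ as an amalgam of the cusp stabilizers with an undetermined finitely generated group. Lubotzky [Lu] decomposes suitable subgroups of finite index as free products. Gekeler's genus formula [Ge] gives the first Betti number of the quotient of the Bruhat–Tits tree by $G$. Explicit descriptions of $G$ have come from computing this quotient graph. As recorded in [MS3], that has been done only for $g=0$ (see [Se, KMS]) and for $g=\delta=1$ [Ta].

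### New results

Let $B^+$ and $B^-$ denote the groups of invertible upper and lower triangular matrices, and let $T\subset GL_2(k)$ be the diagonal group. Fix a $k$-embedding $k_2\subset M_2(k)$. Define
$$\mathcal N=GL_2(k[t]),\qquad \mathcal D=B^+(k[t])*_TB^-(k[t]),\qquad \mathcal M=\mathcal N*_{k_2^\times}\mathcal N .$$
These groups depend only on $q$. Let $N,D,M$ be their quotients by the scalar group $Z$.

Put
$$h=|\mathrm{Cl}(A)|=\delta L(1),\qquad a=|\mathrm{Cl}(A)[2]|,\qquad b=\tfrac12(h-a).$$
If $\delta$ is even, then $\infty$ splits in $k_2K$ into two places $\infty_1,\infty_2$. In that case let $m$ be the order of the divisor class of $\infty_1-\infty_2$. Put
$$s_0=1+\frac{(q^\delta-1)L(q)}{(q-1)(q^2-1)}-\frac{qh}{2(q-1)},$$
and define
$$\begin{aligned}
r&=\frac{L(-1)-a}{2},& s&=s_0-\frac{qL(-1)}{2(q+1)}&&(\delta\text{ odd}),\\
r&=\frac{L(-1)}{2m}-\frac a4,& s&=s_0-r&&(\delta\text{ even}).
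\end{aligned}$$

**Theorem 1.** *For every $K$ and $\infty$,*
$$\Gamma\cong\begin{cases}N^{*a}*D^{*b}*C^{*r}*F_s&(\delta\text{ odd}),\\[2pt] M^{*a/2}*D^{*b}*(C\times\mathbb Z)^{*r}*F_s&(\delta\text{ even}).\end{cases}$$
*The group $G$ is given by the same formulas with all products amalgamated over $Z$, and with $N,M,D,C,F_s$ replaced by $\mathcal N,\mathcal M,\mathcal D,k_2^\times,Z\times F_s$.*

*The groups $N$, $M$, $C$ and $C\times\mathbb Z$ are freely indecomposable, and so is $D$ if $q>2$. If $q=2$, then $D\cong V*V$, where $V=(k[t],+)$ is freely indecomposable.*

This removes the hypothesis $\delta=1$ from Theorem D and determines the unknown factor $P$. It also shows that the resulting decomposition cannot be refined further.

**Corollary 2.** *Let $A,A'$ be two rings as above. The following are equivalent:*

1. *$GL_2(A)\cong GL_2(A')$;*
2. *$PGL_2(A)\cong PGL_2(A')$;*
3. *$A$ and $A'$ have the same invariants $(q,\ \delta \bmod 2,\ a,\ b,\ r,\ s)$.*

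*In particular, for odd $\delta$ the isomorphism type of $G$ depends only on $K$ and $\delta$.*

The next theorem removes the hypothesis $q\ge8$. Put
$$c_q=q\,(1+1/q)^{1-\sqrt q}.$$
Bernoulli's inequality gives $c_q\ge q-\sqrt q+1$. Thus $c_q$ exceeds both $1$ and the earlier base $(\sqrt q-1)^2$.

**Theorem 3.** *Fix any prime power $q$. Let $(K,\infty)$ range over all pairs with $\delta$ odd, and let $g\to\infty$. Then*
$$r=\tfrac12L(-1)\bigl(1+O_q(0.99^{\,g})\bigr),\qquad \liminf r^{1/g}\ge c_q .$$
*If $q$ is a square, the lower limit equals $c_q$, even if one restricts to $\delta=1$.*

*Moreover, over all $q$ together, only finitely many fields $K$ of positive genus have $r=0$ for odd $\delta$.*

The last assertion answers the question in [MS1, Remark 2.10]. We do not list the exceptional fields. For small $q$ the proof needs the following bound.

**Theorem 4.** *Fix $q$ and a prime $\ell$. Put $\epsilon=2$ if $\ell\mid q-1$, and $\epsilon=1$ otherwise. Then, over all $K$ with constant field $\mathbb F_q$,*
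$$\limsup_{g\to\infty}\frac{\dim_{\mathbb F_\ell}J(k)[\ell]}{g}\le\sqrt{\frac{\epsilon\log q}{2\log\ell}} .$$

For $\ell=2$, the best earlier general bounds on $|J(k)[2]|$ that I know are the classical $4^g$ ($2^g$ for even $q$) and the bound $(q^{g+1}-1)/(q-1)$ of [BSTTTZ, Theorem 7.1]. Theorem 4 lowers the base of the exponential from $2$ to $1.64$ for $q=2$, from $3$ to $2.40$ for $q=3$, and from $4$ to $2.88$ for $q=5$.

### Method and credit

We compute only the part of the quotient graph where the stabilizers have extra structure. The rest contributes a free group, whose rank is given by a mass formula. Isolating such a subcomplex is an idea used in homology by Wendt [We]. For algebraically closed constant fields, he and Suslin obtain decompositions of homology indexed by $\mathrm{Cl}(A)$ modulo inversion.

Several ingredients are known and are reproved here in the form we need:

- the types of stabilizers [Se, MS2];
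- the correspondence between $\mathrm{Cl}(A)[2]$ and vertices with stabilizer $GL_2(k)$ [MS3];
- the count of elliptic vertices for odd $\delta$ [Ge, MS1].

Sections 5 and 6 combine the method of Drinfeld–Vlăduţ and Tsfasman [Ts] with a discriminant estimate in the tradition of Schur and Fekete.

## 2. The action on the tree

Let $K_\infty$ be the completion of $K$ at $\infty$, with valuation ring $\mathcal O$, uniformizer $\pi$ and residue field $\kappa$. The vertices of the Bruhat–Tits tree $\mathcal T$ are the homothety classes $[\Lambda]$ of lattices in $K_\infty^2$. The edges at $[\Lambda]$ correspond to the lines in $\Lambda/\pi\Lambda$, and the ends of $\mathcal T$ to the lines in $K_\infty^2$. Since $\det G=k^\times$, the group $G$ acts without inversion, and an element fixing $[\Lambda]$ preserves $\Lambda$ [Se, II.1].

A *cell* is a vertex or an edge. For a vertex $v=[\Lambda]$ and an edge $e=vw$, put
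$$R_v=\{x\in M_2(A):x\Lambda\subset\Lambda\},\qquad R_e=R_v\cap R_w .$$
These $k$-algebras are finite, because $A$ is discrete in $K_\infty$. The stabilizer of a cell $\sigma$ is $G_\sigma=R_\sigma^\times$. The algebra $R_e$ is the stabilizer in $R_v$ of a line in $\Lambda/\pi\Lambda$. It therefore has a homomorphism to $\kappa$, so $R_e\not\cong M_2(k)$.

**Lemma 2.1.** *A finite $k$-subalgebra $R\subset M_2(K)$ either is isomorphic to one of $k$, $k\times k$, $k_2$, $M_2(k)$, or has nonzero radical. In the latter case $R$ preserves a unique line $\xi\subset K^2$, and every nonzero nilpotent element of $R$ has kernel $\xi$.*

*Proof.* If the radical $\mathfrak n$ is nonzero, then $\mathfrak nK^2$ is a nonzero $R$-stable subspace. It is proper because $\mathfrak n$ is nilpotent. A nonzero nilpotent matrix preserves only one line, namely its kernel. This proves the last assertion.

Suppose $R$ is semisimple. If it has no nontrivial idempotent, it is a field. The characteristic polynomial of a generator has coefficients in $K$ that are algebraic over $k$, hence in $k$. So $[R:k]\le2$.

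If $R$ has a nontrivial idempotent $f$, then $fRf$ is a finite $k$-subalgebra of $Kf$, so it equals $kf$. The same holds for $1-f$. Wedderburn's theorem now gives $R\cong k\times k$ or $R\cong M_2(k)$. ∎

We call a cell $\sigma$ *trivial*, *split*, *nonsplit* or *full* according as $R_\sigma$ is isomorphic to $k$, $k\times k$, $k_2$ or $M_2(k)$. Otherwise we call it *parabolic, belonging to $\xi$*. Only vertices can be full.

For a line $\xi\subset K^2$, put $I_\xi=\xi\cap A^2$ and $c(\xi)=[I_\xi]\in\mathrm{Cl}(A)$. The module $I_\xi$ is a direct summand of $A^2$. By Steinitz's theorem, $I\oplus I'\cong A^2$ if and only if $[I][I']=1$. Hence $c(\xi)$ identifies with $\mathrm{Cl}(A)$ both the set of $G$-orbits of lines and the set of $G$-orbits of ordered decompositions $A^2=I_\xi\oplus I_\eta$. In a basis of $K^2$ adapted to such a decomposition,
$$G_\xi=\begin{pmatrix}k^\times&\mathfrak a\\0&k^\times\end{pmatrix},\qquad G_\eta=\begin{pmatrix}k^\times&0\\\mathfrak a^{-1}&k^\times\end{pmatrix}\tag{1}$$
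for some nonzero fractional ideal $\mathfrak a$. Every such ideal is isomorphic to $k[t]$ as a $k$-vector space.

### Parabolic cells and full vertices

**Lemma 2.2.** *Fix a line $\xi\subset K^2$, and let $v^+$ denote the neighbour of $v$ in the direction of $\xi$.*

*(a) If $R_v$ contains a nonzero nilpotent with kernel $\xi$, then $v^+$ and the edge $vv^+$ are parabolic and belong to $\xi$.*

*(b) The parabolic vertices belonging to $\xi$ span a subtree $H_\xi$ with stabilizer $G_\xi$. Every ray towards $\xi$ eventually lies in $H_\xi$.*

*(c) The map $v\mapsto vv^+$ is a $G_\xi$-equivariant bijection from the vertices of $H_\xi$ to its edges.*

*Proof.* Let $v=[\mathcal Ox+\mathcal Oy]$ with $x\in K_\infty\xi$. The ray from $v$ to $\xi$ consists of the classes $v_j$ of $\Lambda_j=\mathcal Ox+\mathcal O\pi^jy$, for $j\ge0$.

Let $n\in M_2(A)$ be a nonzero nilpotent with kernel $\xi$. Such elements exist by (1). We have $nx=0$ and $ny\in K_\infty x$. Hence $n\Lambda_j\subset\pi\Lambda_j$ for all large $j$, and for all $j\ge1$ if $n\in R_v$.

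For such $j$, the algebra $R_{v_j}$ contains $n$. It is not simple, since it acts unfaithfully on $\Lambda_j/\pi\Lambda_j$. By Lemma 2.1, $v_j$ is parabolic and belongs to $\xi$. If $n\in R_v$, then also $n\in R_{vv^+}$, which proves (a).

Any two rays towards $\xi$ merge, and $\gamma H_\xi=H_{\gamma\xi}$ for $\gamma\in G$. This gives (b). Finally, every edge has the form $vv^+$ for exactly one of its endpoints $v$, which gives (c). ∎

The trees $H_\xi$ are pairwise disjoint. Each endpoint of a parabolic edge belonging to $\xi$ either lies in $H_\xi$ or is full.

**Lemma 2.3.** *Let $v$ be a full vertex.*

*(a) No edge at $v$ is split. The parabolic edges at $v$ form one $G_v$-orbit. Such an edge $e$ joins $v$ to some $H_\xi$, and*
$$G_v*_{G_e}G_\xi\cong\mathcal N$$
*by an isomorphism whose restriction to $G_v$ comes from a $k$-algebra isomorphism $R_v\cong M_2(k)$.*

*(b) The map $v\mapsto c(\xi)$ is a bijection from the $G$-orbits of full vertices onto $\mathrm{Cl}(A)[2]$.*

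*Proof.* Let $R\cong M_2(k)$ be any $k$-subalgebra of $M_2(A)$. Its matrix units identify $A^2$ with $I\oplus I$ for some ideal $I$. In the corresponding coordinates the endomorphism ring is again $M_2(A)$, and $R$ is the standard $M_2(k)$. The $R$-stable lattices are the $M_2(\mathcal O)$-stable ones, and they form the single class $v=[\mathcal O^2]$. Lemma 2.1 gives $R=R_v$. So full vertices correspond bijectively to such subalgebras.

(a) In these coordinates, the edges at $v$ are the points $z\in\mathbb P^1(\kappa)$. If $z\notin\mathbb P^1(k)$, no nonzero element of $M_2(k)$ kills the line $z$. Then $R_e$ embeds in $\kappa$ and is a field.

The points of $\mathbb P^1(k)$ form one orbit. For the first coordinate axis $\xi$, the corresponding edge is $e=vv^+$, and $G_e=B^+(k)$, $G_\xi=B^+(A)$. A $k$-linear isomorphism $A\to k[t]$ sending $1$ to $1$ gives
$$G_v*_{G_e}G_\xi\cong GL_2(k)*_{B^+(k)}B^+(k[t]).$$
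The right side is $\mathcal N$ by Nagao's theorem [Se, II.1.6].

(b) We have $c(\xi)=[I]$, and $I\oplus I$ is free exactly when $[I]^2=1$. So the map has image $\mathrm{Cl}(A)[2]$. If $v,v'$ give isomorphic modules $I,I'$, the induced isomorphism $I\oplus I\to I'\oplus I'$ is an element of $G$ conjugating $R_v$ to $R_{v'}$. It therefore takes $v$ to $v'$. ∎

### Split cells

**Lemma 2.4.** *The split cells are the edges and interior vertices of a $G$-invariant family of finite paths, called bridges. Each split cell lies on exactly one bridge.*

*A bridge joins $H_\xi$ to $H_\eta$, where $c(\eta)=c(\xi)^{-1}\ne c(\xi)$. There is exactly one orbit of bridges for each of the $b$ pairs $\{c,c^{-1}\}$ with $c^2\neq1$. The stabilizer of a bridge is $G_\xi\cap G_\eta$, it fixes the bridge pointwise, and*
$$G_\xi*_{G_\xi\cap G_\eta}G_\eta\cong\mathcal D .$$

*Proof.* Subalgebras $S\cong k\times k$ of $M_2(A)$ correspond to unordered decompositions $A^2=I_\xi\oplus I_\eta$. A lattice is $S$-stable exactly when it is the sum of its intersections with $K_\infty\xi$ and $K_\infty\eta$. So the cells $\sigma$ with $S\subset R_\sigma$ form the geodesic $\mathcal A_S$ with ends $\xi,\eta$. Since $S$ preserves no other line, a parabolic cell on $\mathcal A_S$ belongs to $\xi$ or to $\eta$.

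Suppose $I_\xi\cong I_\eta$. Then $S$ is the diagonal of a subalgebra isomorphic to $M_2(k)$, so $\mathcal A_S$ contains a full vertex. Applying Lemma 2.2(a) in both directions shows that every other cell of $\mathcal A_S$ is parabolic. So $\mathcal A_S$ has no split cell.

Suppose $I_\xi\not\cong I_\eta$. Then $\mathcal A_S$ has no full vertex, since otherwise the two primitive idempotents of $S$ would be conjugate in $G$. By Lemma 2.2, $\mathcal A_S$ meets $H_\xi$ and $H_\eta$ in two disjoint rays. These rays contain all its parabolic cells. Define the bridge to be the path between the two rays. Its edges and interior vertices are exactly the cells with $R_\sigma=S$.

Thus bridges correspond equivariantly to unordered decompositions with $I_\xi\not\cong I_\eta$, which gives the orbit count. An element preserving a bridge normalizes $S$ and cannot interchange $\xi$ and $\eta$. It therefore lies in $G_\xi\cap G_\eta=S^\times$. The last assertion follows from (1). ∎

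### Nonsplit cells

Let $\tilde A=A\otimes_kk_2$, a Dedekind domain, and put
$$\mathcal R=\ker\bigl(\mathrm{Nm}:\mathrm{Cl}(\tilde A)\to\mathrm{Cl}(A)\bigr).$$
Below, $E$ always denotes a $k$-subalgebra of $M_2(A)$ isomorphic to $k_2$. Call $E$ *reversible* if some element of $G$ normalizes $E$ without centralizing it.

**Lemma 2.5.** *The centralizer of $E$ in $G$ is isomorphic to $\tilde A^\times$. There are $|\mathcal R[2]|$ conjugacy classes of reversible $E$, and $\frac12(|\mathcal R|-|\mathcal R[2]|)$ other classes. Moreover $|\mathcal R|=L(-1)$ for odd $\delta$, and $|\mathcal R|=L(-1)/m$ for even $\delta$.*

*Proof.* A $k$-embedding $k_2\to M_2(A)$ makes $A^2$ an invertible $\tilde A$-module, whose automorphism group is $\tilde A^\times$. Two embeddings are conjugate exactly when the modules are isomorphic. Since $\tilde A$ is free over $A$, the Steinitz class of an $\tilde A$-ideal is the class of its norm. So conjugacy classes of embeddings correspond to elements $c\in\mathcal R$. Composing an embedding with the nontrivial automorphism of $k_2/k$ replaces $c$ by $\bar c=c^{-1}$. This gives the two counts.

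Let $\mathcal K$ be the kernel of the norm from the full divisor class group of $k_2K$ to that of $K$. The norm doubles degrees, so $\mathcal K$ is the kernel of $1+\phi$ on $J(k_2)$, where $\phi$ is the Frobenius endomorphism. All geometric points of $\ker(1+\phi)$ are $k_2$-rational, and $1+\phi$ is separable. Hence
$$|\mathcal K|=\deg(1+\phi)=L(-1).$$

Let $\mathcal P$ be the subgroup generated by the classes of the places above $\infty$. Then $\mathcal R=\mathrm{Nm}^{-1}(\mathbb Z\infty)/\mathcal P$. If $j\infty$ is a norm, then $j\delta$ is even, and so $j\infty\in\mathrm{Nm}(\mathcal P)$. Therefore $\mathcal R\cong\mathcal K/(\mathcal K\cap\mathcal P)$. Finally, $\mathcal K\cap\mathcal P$ is trivial for odd $\delta$, and is generated by $\infty_1-\infty_2$ for even $\delta$. ∎

Since $E$ preserves no line in $K^2$, a cell with $E\subset R_\sigma$ is nonsplit or full. The Skolem–Noether theorem gives the following fact.

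**(SN)** If $v$ is full, all subalgebras $E\subset R_v$ are $G_v$-conjugate. Each is normalized, but not centralized, by some element of $G_v$.

**Lemma 2.6.** *(a) If $\delta$ is odd, there are no nonsplit edges, and there are exactly $r$ orbits of nonsplit vertices.*

*(b) If $\delta$ is even, the images in $G\backslash\mathcal T$ of the nonsplit and full cells form a disjoint union of $a/2$ segments and $r$ circuits. The full vertices are exactly the endpoints of the segments. The graph of groups on each circuit has fundamental group $k_2^\times\times\mathbb Z$.*

*Proof.* (a) Here $E\otimes_k\mathcal O$ is a discrete valuation ring with uniformizer $\pi$. So the $E$-stable lattices form a single vertex $v_E$, and no edge is nonsplit. By (SN), the map $E\mapsto v_E$ induces a bijection from conjugacy classes of subalgebras $E$ to orbits of nonsplit or full vertices.

The normalizer of $E$ fixes $v_E$. Together with (SN), this shows that $E$ is reversible exactly when $v_E$ is full. Lemmas 2.3 and 2.5 now give $|\mathcal R[2]|=a$, and there remain $\frac12(L(-1)-a)=r$ orbits of nonsplit vertices.

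(b) Now $E\otimes_k\mathcal O\cong\mathcal O\times\mathcal O$. The cells with $E\subset R_\sigma$ form the geodesic $\mathcal A_E$ joining the two eigenlines of $E$ in $K_\infty^2$. Let $W_E$ be the normalizer of $E$ in $G$.

Suppose $\gamma\sigma=\sigma'$, with $\gamma\in G$, $\sigma\in\mathcal A_E$ and $\sigma'\in\mathcal A_{E'}$. Then $\gamma E\gamma^{-1}$ and $E'$ both lie in $R_{\sigma'}$. They are equal if $\sigma'$ is nonsplit, and $G_{\sigma'}$-conjugate if it is full. So we may choose $\gamma$ with $\gamma E\gamma^{-1}=E'$. It follows that $W_E\backslash\mathcal A_E$ embeds in $G\backslash\mathcal T$, and that nonconjugate subalgebras give disjoint images.

By the unit theorem, $\tilde A^\times\cong k_2^\times\times\mathbb Z$. A generator of the second factor fixes no vertex, since vertex stabilizers are finite. It therefore translates $\mathcal A_E$ nontrivially. An element of $W_E$ reflects $\mathcal A_E$ exactly when it interchanges the eigenlines, that is, when it does not centralize $E$. There are no inversions, so each reflection fixes a vertex. By (SN), the vertices fixed by reflections are exactly the full vertices on $\mathcal A_E$.

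If $E$ is reversible, then $W_E\backslash\mathcal A_E$ is therefore a segment, and its full vertices are its two distinct endpoints. Every full vertex lies on some $\mathcal A_E$, so Lemma 2.3 gives $|\mathcal R[2]|=a/2$.

If $E$ is not reversible, the quotient is a circuit with no full vertex. Its graph of groups has fundamental group $W_E\cong\tilde A^\times$. By Lemma 2.5 there are $\frac12(L(-1)/m-a/2)=r$ such circuits. ∎

## 3. Proof of Theorem 1

### The decomposition

Collapse each $H_\xi$ to a point. This gives a tree $\mathcal T'$ on which $G$ acts without inversion. By Bass–Serre theory [Se, I.5], $G$ is the fundamental group of a graph of groups on $X=G\backslash\mathcal T'$. The collapsed trees give $h$ *cusp vertices* of $X$, indexed by $\mathrm{Cl}(A)$, with groups $G_\xi$.

Let $Y$ be the subgraph of $X$ obtained by deleting all trivial cells. Section 2 lists every cell of $Y$. For odd $\delta$, the components of $Y$ are:

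- $a$ edges, each joining a full vertex to a cusp $c$ with $c^2=1$, with group $\mathcal N$;
- $b$ paths, each joining a cusp $c$ to the cusp $c^{-1}\ne c$, with group $\mathcal D$;
- $r$ isolated vertices, with group $k_2^\times$.

For even $\delta$, the $b$ paths are as before. Instead of isolated vertices there are $r$ circuits, with group $k_2^\times\times\mathbb Z$. The $a$ edges are joined in pairs, at their full vertices, by the $a/2$ segments of Lemma 2.6.

Each of these $a/2$ components has as its group an amalgam of two copies of $\mathcal N$ along some $E^\times$. Both inclusions come from $k$-algebra embeddings $E\to M_2(k)$. By Skolem–Noether, after inner automorphisms of the two copies of $\mathcal N$, these embeddings coincide and have image our fixed $k_2$. So the group is $\mathcal M$.

All these isomorphisms are the identity on $Z$. Now contract each component $Y_i$ of $Y$ to a vertex carrying its fundamental group $P_i$. In the resulting graph $\bar X$, every edge group and every other vertex group is the central subgroup $Z$. Hence $G$ is the product, amalgamated over $Z$, of the groups $P_i$ and of $Z\times\pi_1(\bar X)$.

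### The rank of the free factor

We use two classical results.

First, the vertices of $G\backslash\mathcal T$ correspond to the isomorphism classes of rank two vector bundles on the curve of $K$ whose determinant is the class of the divisor $0$ or of the divisor $\infty$. Under this correspondence, $G_v$ is the automorphism group of the bundle [Se, II.2.1].

Second, for any fixed line bundle $\mathcal L$, Siegel's formula [HN, DR] for rank two bundles states that
$$\sum_{\det\mathcal E\cong\mathcal L}\frac{q-1}{|\mathrm{Aut}\,\mathcal E|}=q^{3g-3}\zeta_K(2)=\frac{L(q)}{(q-1)(q^2-1)}=:\mu .$$

Give a cell $\sigma$ of $G\backslash\mathcal T$ the weight $1/|G_\sigma/Z|$. The vertices then have total weight $2\mu$. Since $\mathcal T$ is $(q^\delta+1)$-regular, the edges have total weight $(q^\delta+1)\mu$. Every vertex of $X$ other than a cusp, and every edge of $X$, has weight at least $1/(q^3-q)$. So $X$ is finite.

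Give the cusp vertices weight $0$. For a subgraph of $X$, let $\chi$ be its total vertex weight minus its total edge weight. By Lemma 2.2(c), the vertex and edge weights in each $G_\xi\backslash H_\xi$ cancel. Thus $\chi(X)=(1-q^\delta)\mu$.

Trivial cells have weight $1$. So the ordinary Euler characteristic of $\bar X$ is $\chi(X)+\sum_i(1-\chi(Y_i))$, and
$$\operatorname{rank}\pi_1(\bar X)=1+(q^\delta-1)\mu-\sum_i\bigl(1-\chi(Y_i)\bigr).\tag{2}$$
The values for the components are as follows.

| Factor of $\Gamma$ | $\chi(Y_i)$ | $1-\chi(Y_i)$ |
|---|---|---|
| $N$ | $\frac1{q^3-q}-\frac1{q(q-1)}=-\frac1{q^2-1}$ | $\frac{q^2}{q^2-1}$ |
| $D$ | $-\frac1{q-1}$ | $\frac q{q-1}$ |
| $C$ | $\frac1{q+1}$ | $\frac q{q+1}$ |
| $M$ | $-\frac2{q^2-1}-\frac1{q+1}=-\frac1{q-1}$ | $\frac q{q-1}$ |
| $C\times\mathbb Z$ | $0$ | $1$ |

For odd $\delta$, the sum in (2) is
$$\frac{aq^2}{q^2-1}+\frac{(h-a)q}{2(q-1)}+\frac{(L(-1)-a)q}{2(q+1)}=\frac{qh}{2(q-1)}+\frac{qL(-1)}{2(q+1)}.$$
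For even $\delta$, it is $\frac{qh}{2(q-1)}+r$. In both cases the rank is $s$.

As a check, the first Betti number of $X$ is $s$ for odd $\delta$ and $s+r$ for even $\delta$. This agrees with Gekeler's genus formula.

### Indecomposability

Consider actions on trees without inversion and with trivial edge stabilizers. Call a nontrivial group *rigid* if it fixes a vertex in every such action. A rigid group is freely indecomposable, and nontrivial finite groups are rigid.

In such an action, a nontrivial element fixes at most one vertex. So a group generated by rigid subgroups that share a nontrivial element is rigid. This applies to nontrivial locally finite groups, such as $V$ and $B^\pm(k[t])/Z$. It then applies to amalgams of two rigid groups over a nontrivial subgroup, hence to $N$, to $M$, and to $D$ when $q>2$.

A group with a rigid normal subgroup preserves the unique fixed vertex of that subgroup. Hence $C\times\mathbb Z$ is rigid. Finally, if $q=2$ then $T=1$, so $D\cong V*V$. This completes the proof of Theorem 1. ∎

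## 4. The isomorphism problem

*Proof of Corollary 2.* Theorem 1 gives (3)⇒(1). Since $Z$ is the centre of $G$, we have (1)⇒(2). It remains to recover the invariants from $\Gamma$.

A finite subgroup of $\Gamma$ fixes a vertex of $\mathcal T'$. So it either has order at most $q^3-q$ or lies in an infinite locally finite group $G_\xi/Z$. The subgroup $PGL_2(k)$ has order $q^3-q$ and lies in no $G_\xi/Z$. Hence $q^3-q$ is the largest order of a maximal finite subgroup. This determines $q$.

By the uniqueness part of Kurosh's theorem, $\Gamma$ determines its freely indecomposable factors and their multiplicities. We check that the possible factors are pairwise nonisomorphic. The finitely generated abelian ones are $\mathbb Z$, $C$ and $C\times\mathbb Z$.

The others are $D$ (or $V$ if $q=2$), $N$ and $M$. They have respectively $0$, $1$ and $2$ conjugacy classes of subgroups isomorphic to $PGL_2(k)$. Indeed, such a subgroup fixes a vertex in the Bass–Serre tree of the corresponding $Y_i$. It contains an element of order $q+1$, so it does not embed in a cusp group. By its order, it is then the stabilizer of a full vertex. It fixes no edge, so it determines that vertex.

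Since $a\ge1$, the factors determine the parity of $\delta$, and then $a,b,r,s$. Finally, $\mathrm{Cl}(A)$ is an extension of $\mathbb Z/\delta$ by $J(k)$. For odd $\delta$ this gives $a=|J(k)[2]|$, which proves the last assertion. ∎

**Example 1.** The Klein quartic $x^3y+y^3z+z^3x=0$ over $\mathbb F_2$ has $L(u)=1+5u^3+8u^6$. For any rational point $\infty$,
$$GL_2(A)\cong GL_2(\mathbb F_2[t])^{*2}*V^{*12}*(\mathbb Z/3)*F_{170}.$$

**Example 2.** For even $\delta$, the group can depend on the place and not just on its degree. The curve $y^2+y=x^3+x+1$ over $\mathbb F_2$ has $L(u)=1-2u+2u^2$ and five places of degree $4$. If $\infty$ is the orbit of a point $Q$, then $\infty_1-\infty_2$ corresponds to $\pm(1-\phi)(1+\phi^2)Q$. The two factors have degrees $1$ and $5$. So $m=1$ for one place and $m=5$ for the other four. The respective groups are
$$M*D*(\mathbb Z/3\times\mathbb Z)^{*2}*F_{20}\qquad\text{and}\qquad M*D*F_{22}.$$

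## 5. Proof of Theorem 4

From now on $q$ is fixed. Write
$$L(u)=\prod_{j=1}^g(1-\alpha_ju)(1-\bar\alpha_ju),\qquad \alpha_j=\sqrt q\,e^{\mathrm i\theta_j},\quad\theta_j\in[0,\pi].$$
Let $p_n$ be the number of $\mathbb F_{q^n}$-points of the curve. Then
$$S_n:=2\sum_j\cos n\theta_j=q^{-n/2}(q^n+1-p_n).$$
The following lemma is standard; we include the proof.

**Lemma 5.1.** *For each fixed integer $w\ge1$,*
$$\sum_{1\le n<w}(1-n/w)\,p_nq^{-n/2}\le g+O_w(1).\tag{3}$$
*The largest multiplicity of a value among $\theta_1,\dots,\theta_g$ is $o(g)$, uniformly in $K$.*

*Proof.* The Fejér kernel $\Phi(\theta)=1+2\sum_{1\le n<w}(1-n/w)\cos n\theta$ is nonnegative, and $\Phi(0)=w$. The inequality $\sum_j\Phi(\theta_j)\ge0$ gives (3). Since $p_n\ge0$, it follows that
$$\sum_{1\le n<w}(1-n/w)|S_n|\le g+O_w(1).$$
If $\theta$ occurs $t$ times among the $\theta_j$, then
$$tw\le\sum_j\bigl(\Phi(\theta-\theta_j)+\Phi(\theta+\theta_j)\bigr)=2g+2\sum_{1\le n<w}(1-n/w)S_n\cos n\theta\le4g+O_w(1).$$
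Let $g\to\infty$ and then $w\to\infty$. ∎

Put
$$y_j=(1-\alpha_j)(1-\bar\alpha_j)=q+1-2\sqrt q\cos\theta_j,\qquad \Delta=\prod_{(i,j):\,y_i\ne y_j}(y_i-y_j),$$
where the product runs over ordered pairs. The $y_j$ form a Galois-stable multiset of algebraic integers, so $\Delta$ is a nonzero rational integer. Let $U$ be the number of ordered pairs with $y_i=y_j$. Lemma 5.1 gives $U=o(g^2)$.

We show that a large torsion group forces a large power of $\ell$ to divide $\Delta$, and then bound $|\Delta|$.

**Divisibility.** Let $d=\dim J(k)[\ell]$. Fix an $\ell$-adic valuation $\operatorname{ord}$ on $\overline{\mathbb Q}$ with $\operatorname{ord}\ell=1$. The Tate module $T_\ell J$ is free over $\mathbb Z_\ell$, with reduction $J(\bar k)[\ell]$. The eigenvalues of $\phi$ on it are those $\alpha_j,\bar\alpha_j$ that are $\ell$-adic units. (This means all of them when $\ell\nmid q$.)

The kernel of $\phi-1$ modulo $\ell$ has dimension $d$. So in a suitable basis, $d$ columns of $\phi-1$ are divisible by $\ell$. Hence $\ell^d$ divides every coefficient of the polynomial $\det(\phi-1-\ell x)\in\mathbb Z_\ell[x]$. Factoring this polynomial and applying Gauss's lemma gives
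$$\sum_j\Bigl(\min\{\operatorname{ord}(1-\alpha_j),1\}+\min\{\operatorname{ord}(1-\bar\alpha_j),1\}\Bigr)\ge d .$$
If both minima in a summand are positive, then $q=\alpha_j\bar\alpha_j\equiv1\pmod\ell$. So the $j$th summand is at most
$$u_j:=\min\{\operatorname{ord}y_j,\epsilon\},$$
and $\sum_j u_j\ge d$. Moreover,
$$\operatorname{ord}(y_i-y_j)\ge\min\{u_i,u_j\}\ge u_iu_j/\epsilon .$$
Summing over the pairs with $y_i\ne y_j$ yields
$$\operatorname{ord}\Delta\ge d^2/\epsilon-\epsilon U.\tag{4}$$

**Size.** Fix $0<\rho<1$ and put
$$f_{ij}=\log\left|\bigl(1-\rho e^{\mathrm i(\theta_i+\theta_j)}\bigr)\bigl(1-\rho e^{\mathrm i(\theta_i-\theta_j)}\bigr)\right|=-2\sum_{n\ge1}\frac{\rho^n}{n}\cos n\theta_i\cos n\theta_j .$$
Then $f_{ij}\ge2\log(1-\rho)$, and
$$\sum_{i,j}f_{ij}=-\sum_{n\ge1}\frac{\rho^nS_n^2}{2n}\le0 .$$
For $|z|=1$ we have $|1-\rho z|^2=(1-\rho)^2+\rho|1-z|^2\ge\rho|1-z|^2$. Therefore
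$$|y_i-y_j|=\sqrt q\,\bigl|1-e^{\mathrm i(\theta_i+\theta_j)}\bigr|\,\bigl|1-e^{\mathrm i(\theta_i-\theta_j)}\bigr|\le\frac{\sqrt q}{\rho}\,e^{f_{ij}} .$$
It follows that
$$\log|\Delta|\le g^2\log(\sqrt q/\rho)-2U\log(1-\rho).\tag{5}$$

Since $\Delta$ is a nonzero integer, $\operatorname{ord}(\Delta)\log\ell\le\log|\Delta|$. Combining this with (4), (5) and $U=o(g^2)$ gives
$$\limsup_{g\to\infty}\frac{d^2}{g^2}\le\frac{\epsilon\log(\sqrt q/\rho)}{\log\ell}.$$
Letting $\rho\to1$ proves Theorem 4. ∎

## 6. Proof of Theorem 3

**Lemma 6.1.** *We have $\liminf_{g\to\infty}L(-1)^{1/g}\ge c_q$. Along any sequence with $g\to\infty$ and $p_1/g\to\sqrt q-1$, we have $L(-1)^{1/g}\to c_q$.*

*Proof.* Take any sequence of fields with $g\to\infty$. By the Weil bound and a diagonal argument, it suffices to treat subsequences along which, for every $d$, the number of places of degree $d$ divided by $g$ has a limit $\beta_d\ge0$. Then $p_n/g\to\nu_n:=\sum_{d\mid n}d\beta_d$. Letting $g\to\infty$ and then $w\to\infty$ in (3) gives Tsfasman's inequality
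$$\sum_{d\ge1}\frac{d\beta_d}{q^{d/2}-1}=\sum_{n\ge1}\nu_nq^{-n/2}\le1.\tag{6}$$

The functional equation gives $L(-1)=q^gL(-1/q)$, and
$$\log L(-1/q)=-\sum_{n\ge1}\frac{(-1)^nq^{-n/2}S_n}{n}.$$
We have $|S_n|\le2g$ and $S_n/g\to-\nu_nq^{-n/2}$. By dominated convergence,
$$\frac{\log L(-1)}g\longrightarrow\log q-\sum_{d\ge1}\beta_d\log\bigl(1-(-q)^{-d}\bigr).\tag{7}$$

Put $\lambda=(\sqrt q-1)\log(1+1/q)$. We claim that for all $d\ge1$,
$$\frac{q^{d/2}-1}{d}\,\log\bigl(1-(-q)^{-d}\bigr)\le\lambda .$$
This is an equality for $d=1$, and the left side is negative for even $d$. For odd $d\ge3$, the left side is at most $q^{-3/2}/3$, and
$$\frac{q^{-3/2}}3\le\frac{\sqrt q-1}{q+1}\le\lambda .$$
Here the first inequality holds because $3\sqrt q(\sqrt q-1)>3/2\ge1+1/q$. This proves the claim.

By (6), the limit in (7) is therefore at least $\log q-\lambda=\log c_q$. If $\beta_1=\sqrt q-1$, then (6) forces $\beta_d=0$ for all $d>1$, and equality holds. ∎

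Now let $\delta$ be odd, so that $a=|J(k)[2]|$ and $2r=L(-1)-a$. We bound $a$ by Theorem 4 when $q\le5$, and by $a\le4^g$ when $q\ge7$.

| $q$ | Upper bound for $\limsup a^{1/g}$ | $c_q$ |
|---|---|---|
| $2$ | $2^{1/\sqrt2}<1.64$ | $>1.69$ |
| $3$ | $2^{\sqrt{\log_23}}<2.40$ | $>2.43$ |
| $4$ | $2$ | $3.2$ |
| $5$ | $2^{\sqrt{\log_25}}<2.88$ | $>3.99$ |
| $\ge7$ | $4$ | $\ge q-\sqrt q+1>5$ |

In every row the ratio is less than $0.99$. Lemma 6.1 therefore gives $a/L(-1)=O_q(0.99^{\,g})$. This proves the asymptotic formula for $r$, and with it the inequality $\liminf r^{1/g}\ge c_q$.

If $q$ is a square, there are fields with $g\to\infty$ and $p_1/g\to\sqrt q-1$ [Ih]. For large $g$ they have places of degree one, so we may take $\delta=1$. Along such a sequence, Lemma 6.1 gives $r^{1/g}\to c_q$.

Finally, suppose $g>0$ and $r=0$. Then
$$(\sqrt q-1)^{2g}\le L(-1)=a\le4^g,$$
so $q\le9$. For each such $q$, the growth just proved bounds $g$. There are only finitely many function fields of given genus over a given finite field. This completes the proof. ∎
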